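\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title{An elementary proof of Berry-Esseen bounds for one-dimensional diffusion processes via frozen Gaussian kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional diffusion processes whose drift is uniformly positive and whose coefficients converge sufficiently fast at spatial infinity.
Kusuoka and Shiozawa obtained Berry-Esseen bounds in total variation for these processes by the Malliavin-Stein method.
We give a short proof based on It\^o's formula and two derivatives of the Gaussian density.
It covers their three main theorems at once, needs no smallness condition on the derivatives of the coefficients, and removes the logarithmic factor from the most general of the three bounds.
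\end{abstract}

\section{Introduction}

Fix $l\in[-\infty,\infty)$, and let $X_t^x$ be a non-exploding solution on $(l,\infty)$ of the stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
\left\{\begin{array}{l}
dX_t^x=\sigma(t,X_t^x)\,dB_t+b(t,X_t^x)\,dt,\\
X_0^x=x.
\end{array}\right.
\end{equation}
Suppose that $\sigma$ is bounded, that $\sigma$ and $b$ are uniformly positive, and that $\sigma(t,y)\to\sigma_\infty(t)$ and $b(t,y)\to b_\infty(t)$ as $y\to\infty$.
The drift carries the solution to infinity, so it is natural to compare $X_t^x$ with the Gaussian process
\begin{equation}\label{eq:G}
G_t^x:=x+\int_0^t\sigma_\infty(s)\,dB_s+\int_0^t b_\infty(s)\,ds .
\end{equation}
Write $x+t\overline{b_\infty}(t)$ and $\overline{\sigma_\infty}(t)\sqrt t$ for the mean and the standard deviation of $G_t^x$, and let $Z$ be a standard normal random variable.
Our subject is the Berry-Esseen bound in total variation:
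\begin{equation}\label{eq:intro}
d_{\rm TV}\left({\rm Law}\left(\frac{X_t^x-x-t\overline{b_\infty}(t)}{\overline{\sigma_\infty}(t)\sqrt t}\right),{\rm Law}(Z)\right)\le\frac{C}{\sqrt t},\quad t\ge1 .
\end{equation}

The model example is the radial part of the Brownian motion on a hyperbolic space.
For this process Shiozawa \cite{Shi23} derived the rate $t^{-1/2}$ in the Kolmogorov distance from formulas for the heat kernel (see also \cite{CGM26} for an entropy approach to the corresponding heat equation).
Kusuoka and Shiozawa \cite{KS24} treated general coefficients with $\partial_y\sigma=O(y^{-\alpha-1})$ and $\partial_yb=O(y^{-\beta-1})$, where $\alpha>\frac12$ and $\beta>1$.
They proved \eqref{eq:intro} for bounded drifts \cite[Theorem 3.4]{KS24} and for drifts with a power singularity at $l$ \cite[Theorem 4.3]{KS24}, in both cases under the condition
\begin{equation}\label{eq:small}
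\sup_{t,y}\left(\frac{q(q+1)}{q-1}(\partial_y\sigma(t,y))^2+2q\,\partial_yb(t,y)\right)<\frac{\sigma_1^2b_1^2}{2}\quad\mbox{for some } q>1 .
\end{equation}
Here $\sigma_1$ and $b_1$ are lower bounds of $\sigma$ and $b$.
When the derivatives are controlled only near infinity, they obtained the rate $t^{-1/2}\log t$ \cite[Theorem 5.2]{KS24}.
Their proof, the only one known to us, combines the Malliavin-Stein method, the comparison theorem for SDEs and the exponential integrability of Brownian functionals.
The condition \eqref{eq:small} serves to bound the Malliavin derivative of $X_t^x$.

Here we prove one statement, Theorem \ref{thm:main}, which contains these three results and uses none of these tools.
It gives the rate $t^{-1/2}$ in all three cases, without \eqref{eq:small} and without any growth condition on $b$ near $l$.

The proof treats the two halves of $[0,t]$ separately.
Let $f$ be a bounded test function, and let $u(s,y)$ be the expectation of $f(G_t^x)$ given $G_s^x=y$.
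For the first half, a Lyapunov function shows that $E[|X_s^x-G_s^x|]$ is bounded in $s$.
This is enough, because $u(t/2,\cdot)$ has a Lipschitz constant of order $t^{-1/2}$.
On the second half, $X_s^x$ stays above a multiple of $t$ with high probability, and there the coefficients are almost independent of the position.
We would like to apply It\^o's formula to $u(s,X_s^x)$, but the bound $(t-s)^{-1}$ for $\partial_y^2u$ is not integrable.
We therefore modify the variance of the Gaussian kernel in $u$, by freezing $\sigma$ at the terminal point $z$ instead of at infinity.
This changes $u$ by $O(t^{-1/2})$, and it multiplies the singular term by $\sigma(s,y)^2-\sigma(s,z)^2$, which makes it integrable.

Both devices are classical.
For Lyapunov functions see \cite{Kh12}.
Freezing at the terminal point is the first step of Levi's parametrix method (see \cite[Chapter 1]{Fr64} and \cite{MS67}).
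Bass and Perkins \cite{BP09} used this step alone, without the series expansion, to prove uniqueness for martingale problems.
The closest result to our estimate on $[t/2,t]$ is the stability theorem of Konakov, Kozhina and Menozzi \cite[Theorem 1]{KKM17}, which compares transition densities pointwise on a fixed time interval through the full parametrix series.
We need only the first step, and we prove the required estimates directly.

The paper is arranged as follows.
Section \ref{sec:pre} records the bounds for the Gaussian density.
In Section \ref{sec:main} we state the assumption and the theorem.
We prepare one estimate for each half of the time interval in Sections \ref{sec:L1} and \ref{sec:frozen}, and combine them in Section \ref{sec:proof}.
Section \ref{sec:sharp} shows that the rate is attained on hyperbolic spaces of every dimension $d\ge2$.

\subsection*{Notations}

We write $y\vee z$ and $y\wedge z$ for the maximum and the minimum of $y,z\in{\mathbb R}$, and $C_c({\mathbb R})$ for the space of continuous functions with compact support.
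For probability measures $\mu,\nu$ on ${\mathbb R}$, we use the standard identity
\begin{equation}\label{eq:TV}
d_{\rm TV}(\mu,\nu):=\sup_{A\in{\mathcal B}({\mathbb R})}|\mu(A)-\nu(A)|
=\frac12\sup_{f\in C_c({\mathbb R}),\,|f|\le1}\left|\int f\,d\mu-\int f\,d\nu\right| .
\end{equation}
The normalization in \cite{KS24} differs by a factor $2$.
The generator of \eqref{eq:SDE} is denoted by $L_s:=\frac12\sigma(s,y)^2\partial_y^2+b(s,y)\partial_y$.

\section{Preliminary}\label{sec:pre}

For $v>0$ and $\xi\in{\mathbb R}$, let $g(v,\xi):=(2\pi v)^{-1/2}e^{-\xi^2/(2v)}$.
It satisfies the heat equation
\begin{equation}\label{eq:heat}
\partial_vg=\tfrac12\partial_\xi^2g .
\end{equation}
Let $0<\sigma_1\le\sigma_2$, and put $q_r(\xi):=g(2\sigma_2^2r,\xi)$ for $r>0$. Then
\begin{equation}\label{eq:q}
\int_{\mathbb R}q_r(\xi)\,d\xi=1,\qquad\int_{\mathbb R}|\xi|\,q_r(\xi)\,d\xi\le\sigma_2\sqrt{2r}.
\end{equation}

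\begin{lem}\label{lem:gauss}
There is a constant $C$ depending only on $\sigma_1$ and $\sigma_2$ such that, for $r>0$, $v\in[\sigma_1^2r,\sigma_2^2r]$ and $\xi\in{\mathbb R}$,
\[
|\partial_\xi g(v,\xi)|\le\frac{C}{\sqrt r}\,q_r(\xi),\qquad|\partial_\xi^2g(v,\xi)|\le\frac{C}{r}\,q_r(\xi).
\]
\end{lem}

\begin{proof}
With $\eta:=\xi/\sqrt v$ we have $\partial_\xi g=-v^{-1/2}\eta g$ and $\partial_\xi^2g=v^{-1}(\eta^2-1)g$.
Both bounds follow from $v\ge\sigma_1^2r$ and
$(1+\eta^2)e^{-\eta^2/2}\le4e^{-\eta^2/4}\le4e^{-\xi^2/(4\sigma_2^2r)}$.
\end{proof}

\section{Case of coefficients converging at infinity}\label{sec:main}

Let $\sigma$ and $b$ be continuous functions on $[0,\infty)\times(l,\infty)$, and let $x\ge l$ be a real number.
We work on a filtered probability space which satisfies the usual conditions and carries a Brownian motion $B_t$ with respect to its filtration.
A solution of \eqref{eq:SDE} is a continuous adapted process such that, almost surely for all $t>0$, we have $X_t^x>l$, $\int_0^t|b(s,X_s^x)|\,ds<\infty$, and \eqref{eq:SDE} holds in integral form.
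Thus non-explosion is a part of the setting, as in \cite{KS24}.
We do not need uniqueness, and $x=l$ is allowed if $l$ is finite.

\begin{ass}\label{ass}
There are positive constants $\sigma_1,\sigma_2,\sigma_3,b_1,b_2,b_3$, exponents $\alpha>\frac12$ and $\beta>1$, and a point $y_0\in(l,\infty)\cap[1,\infty)$ with the following properties.
\begin{itemize}
\item For $t\ge0$ and $y>l$,
\begin{equation}\label{A1}\tag{A1}
\sigma_1\le\sigma(t,y)\le\sigma_2,\qquad b(t,y)\ge b_1 .
\end{equation}
\item For $t\ge0$ and $y\ge y_0$, the coefficients are continuously differentiable in $y$, and
\begin{equation}\label{A2}\tag{A2}
b(t,y)\le b_2,\quad|\partial_y\sigma(t,y)|\le\sigma_3y^{-\alpha-1},\quad|\partial_yb(t,y)|\le b_3y^{-\beta-1}.
\end{equation}
\end{itemize}
\end{ass}

Integrating the derivatives in \eqref{A2}, we see that the limits $\sigma_\infty(t)$ and $b_\infty(t)$ exist and that
\begin{equation}\label{eq:limits}
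|\sigma(t,y)-\sigma_\infty(t)|\le\frac{\sigma_3}{\alpha}y^{-\alpha},\quad
|b(t,y)-b_\infty(t)|\le\frac{b_3}{\beta}y^{-\beta},\quad y\ge y_0 .
\end{equation}
As uniform limits, $\sigma_\infty$ and $b_\infty$ are continuous. They take values in $[\sigma_1,\sigma_2]$ and $[b_1,b_2]$, respectively.
Define $G_t^x$ by \eqref{eq:G}, so that
\[
\overline{\sigma_\infty}(t)=\left(\frac1t\int_0^t\sigma_\infty(s)^2\,ds\right)^{1/2},\qquad\overline{b_\infty}(t)=\frac1t\int_0^tb_\infty(s)\,ds .
\]

\begin{thm}\label{thm:main}
Suppose that Assumption {\rm\ref{ass}} holds, and let $x_0\in{\mathbb R}$.
There is a constant $C$, depending only on $x_0$ and the constants in Assumption {\rm\ref{ass}}, such that every solution of \eqref{eq:SDE} with $x\ge x_0$ satisfies
\[
d_{\rm TV}\left({\rm Law}\left(\frac{X_t^x-x-t\overline{b_\infty}(t)}{\overline{\sigma_\infty}(t)\sqrt t}\right),{\rm Law}(Z)\right)\le\frac{C}{\sqrt t},\quad t\ge1 .
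\]
In particular, the same bound holds for the Kolmogorov distance.
\end{thm}

\begin{rem}\rm
The three Berry-Esseen theorems of \cite{KS24} all assume $\alpha>\frac12$ and $\beta>1$, and their hypotheses imply Assumption \ref{ass} as follows.
\begin{itemize}
\item For \cite[Theorem 3.4]{KS24}, take $l=-\infty$ and $y_0=1$, and keep the other constants.
We recover the uniformity in $x\ge x_0$ and the dependence of $C$ stated there.
\item For \cite[Theorem 4.3]{KS24}, take $y_0=(l\vee0)+1$. The constant $b_2$ is supplied by their condition (4.$b$0).
\item For \cite[Theorem 5.2]{KS24}, their conditions (5.$\sigma$2), (5.$b$0) and (5.$b$2) give \eqref{A2} for a sufficiently large $y_0$.
\end{itemize}
\end{rem}

From now on Assumption \ref{ass} is in force and $x\ge x_0$.
The letter $C$ stands for positive constants with the dependence allowed in Theorem \ref{thm:main}; its value may vary.

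\subsection{Estimate of the difference $X_t^x-G_t^x$}\label{sec:L1}

\begin{lem}\label{lem:L1}
For all $t\ge0$, we have $E[|X_t^x-G_t^x|]\le C$.
\end{lem}

\begin{proof}
Let $p:=(2\alpha)\wedge\beta>1$ and $\lambda:=p\sigma_2^2/(2b_1)$, and define
\[
w(y):=\left(\lambda^2+(y\vee0)^2\right)^{-p/2},\qquad\varphi(y):=\int_y^\infty w(z)\,dz,\qquad y\in{\mathbb R}.
\]
Then $\varphi$ is a positive decreasing $C^2$ function with bounded derivative.
Since
\[
-\frac{w'(y)}{w(y)}=\frac{p\,(y\vee0)}{\lambda^2+(y\vee0)^2}\le\frac{p}{2\lambda}=\frac{b_1}{\sigma_2^2},
\]
\eqref{A1} gives $L_s\varphi=-\frac12\sigma^2w'-bw\le-\frac12bw$.
In It\^o's formula for $\varphi(X_t^x)$ the stochastic integral has a bounded integrand, and hence mean zero.
As $\varphi(X_t^x)\ge0$, we obtain
\begin{equation}\label{eq:lyap}
E\left[\int_0^tb(s,X_s^x)w(X_s^x)\,ds\right]\le2\varphi(x)\le2\varphi(x_0).
\end{equation}

We also have
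\begin{equation}\label{eq:dom}
|\sigma(s,y)-\sigma_\infty(s)|^2+|b(s,y)-b_\infty(s)|\le C\,b(s,y)w(y),\quad s\ge0,\ y>l .
\end{equation}
Indeed, for $y\ge y_0$ the left-hand side is at most $Cy^{-p}\le Cw(y)$ by \eqref{eq:limits}, and $b\ge b_1$.
For $y<y_0$ it is at most $\sigma_2^2+b_2+b(s,y)\le Cb(s,y)$, and $w(y)\ge w(y_0)$.

By It\^o's isometry,
\begin{align*}
E[|X_t^x-G_t^x|]&\le E\left[\int_0^t|\sigma(s,X_s^x)-\sigma_\infty(s)|^2\,ds\right]^{1/2}\\
&\quad+E\left[\int_0^t|b(s,X_s^x)-b_\infty(s)|\,ds\right],
\end{align*}
and both terms are bounded because of \eqref{eq:lyap} and \eqref{eq:dom}.
\end{proof}

\subsection{Estimates of frozen Gaussian kernels}\label{sec:frozen}

Fix $f\in C_c({\mathbb R})$ with $|f|\le1$, and fix $t\ge1$ so large that
\begin{equation}\label{eq:R}
R:=\frac{b_1t}{6}\ge y_0\vee|x_0| .
\end{equation}
The constants $C$ below depend neither on $f$ nor on $t$.
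Set $a(s,z):=\sigma(s,z\vee R)^2$ for $z\in{\mathbb R}$.
Since $R\ge1$, $\alpha>\frac12$ and $\beta>1$, it follows from \eqref{A1}, \eqref{A2} and \eqref{eq:limits} that
\begin{align}
|a(s,z)-\sigma_\infty(s)^2|&\le Ct^{-1/2},&&z\in{\mathbb R},\label{eq:a1}\\
|a(s,y)-a(s,z)|&\le Ct^{-3/2}|y-z|,&&y,z\in{\mathbb R},\label{eq:a2}\\
|b(s,y)-b_\infty(s)|&\le Ct^{-1},&&y\ge R .\label{eq:b1}
\end{align}
For $0\le s<t$, let
\[
m(s):=\int_s^tb_\infty(\theta)\,d\theta,\quad v(s):=\int_s^t\sigma_\infty(\theta)^2\,d\theta,\quad V(s,z):=\int_s^ta(\theta,z)\,d\theta,
\]
and define
\begin{align*}
u(s,y)&:=\int_{\mathbb R}f(z)\,g\bigl(v(s),\,y+m(s)-z\bigr)\,dz=E\left[f\bigl(y+m(s)+\sqrt{v(s)}\,Z\bigr)\right],\\
U(s,y)&:=\int_{\mathbb R}f(z)\,g\bigl(V(s,z),\,y+m(s)-z\bigr)\,dz .
\end{align*}
The functions $a$, $\sigma_\infty$ and $b_\infty$ are continuous, and $f$ has compact support.
Hence $u,U\in C^{1,2}([0,t)\times{\mathbb R})$, and we may differentiate under the integral sign.

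\begin{prop}\label{prop:U}
For $0\le s<t$ the following estimates hold.
\begin{enumerate}
\item[\rm(i)] $|\partial_yu(s,y)|+|\partial_yU(s,y)|\le C(t-s)^{-1/2}$ for $y\in{\mathbb R}$.
\item[\rm(ii)] $|U(s,y)-u(s,y)|\le Ct^{-1/2}$ for $y\in{\mathbb R}$.
\item[\rm(iii)] $|(\partial_s+L_s)U(s,y)|\le Ct^{-1}(t-s)^{-1/2}$ for $y\ge R$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $r:=t-s$ and $\xi:=y+m(s)-z$.
Both $v(s)$ and $V(s,z)$ lie in $[\sigma_1^2r,\sigma_2^2r]$, so (i) follows from Lemma \ref{lem:gauss} and \eqref{eq:q}.

By \eqref{eq:a1}, $|V(s,z)-v(s)|\le Ct^{-1/2}r$.
Hence the mean value theorem, \eqref{eq:heat} and Lemma \ref{lem:gauss} give
\[
|g(V(s,z),\xi)-g(v(s),\xi)|\le Ct^{-1/2}q_r(\xi).
\]
Integration in $z$ proves (ii).

Finally let $y\ge R$, so that $\sigma(s,y)^2=a(s,y)$.
From $\partial_sV=-a$, $m'=-b_\infty$ and \eqref{eq:heat} we get
\begin{align*}
(\partial_s+L_s)U(s,y)&=\frac12\int_{\mathbb R}f(z)\,\bigl(a(s,y)-a(s,z)\bigr)\,(\partial_\xi^2g)(V(s,z),\xi)\,dz\\
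&\quad+\bigl(b(s,y)-b_\infty(s)\bigr)\,\partial_yU(s,y).
\end{align*}
The second term is bounded by $Ct^{-1}r^{-1/2}$, by \eqref{eq:b1} and (i).
For the first term we use \eqref{eq:a2}, the inequality $|y-z|\le|\xi|+b_2r$, Lemma \ref{lem:gauss} and \eqref{eq:q}.
Its absolute value is at most
\[
\frac{C}{t^{3/2}r}\int_{\mathbb R}(|\xi|+b_2r)\,q_r(\xi)\,d\xi\le\frac{C(1+\sqrt r)}{t^{3/2}\sqrt r}\le\frac{C}{t\sqrt r},
\]
because $1+\sqrt r\le2\sqrt t$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Since $d_{\rm TV}\le1$, we may assume \eqref{eq:R}; the smaller values of $t$ are covered by enlarging $C$.
The total variation distance is invariant under affine bijections, so the distance in the theorem equals $d_{\rm TV}({\rm Law}(X_t^x),{\rm Law}(G_t^x))$.
By \eqref{eq:TV}, it is enough to prove that, for $f$ and $u$ as in Section \ref{sec:frozen},
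\begin{align}
\left|E[u(t/2,X_{t/2}^x)]-E[f(G_t^x)]\right|&\le Ct^{-1/2},\label{eq:first}\\
\left|E[f(X_t^x)]-E[u(t/2,X_{t/2}^x)]\right|&\le Ct^{-1/2}.\label{eq:second}
\end{align}

The increment $G_t^x-G_{t/2}^x$ is independent of $G_{t/2}^x$, and it is normal with mean $m(t/2)$ and variance $v(t/2)$.
Thus $E[f(G_t^x)]=E[u(t/2,G_{t/2}^x)]$, and \eqref{eq:first} follows from Proposition \ref{prop:U}(i) and Lemma \ref{lem:L1}.

To prove \eqref{eq:second}, let
\[
\tau:=\inf\{s\ge t/2:X_s^x\le R\},\qquad M_s:=\int_0^s\sigma(\theta,X_\theta^x)\,dB_\theta .
\]
For $s\ge t/2$, \eqref{A1} and \eqref{eq:R} give $X_s^x\ge x_0+b_1t/2+M_s\ge2R+M_s$.
By Doob's maximal inequality,
\begin{equation}\label{eq:tau}
P(\tau\le t)\le P\left(\sup_{s\le t}|M_s|\ge R\right)\le\frac{\sigma_2^2t}{R^2}\le\frac Ct .
\end{equation}

Let $s\in[t/2,t)$, and apply It\^o's formula to $U(\theta,X_\theta^x)$ for $\theta\in[t/2,s\wedge\tau]$.
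The stochastic integral has mean zero by Proposition \ref{prop:U}(i).
Since $X_\theta^x>R$ for $t/2\le\theta<\tau$, Proposition \ref{prop:U}(iii) yields
\[
\left|E[U(s\wedge\tau,X_{s\wedge\tau}^x)]-E[U(t/2,X_{t/2}^x)]\right|\le\int_{t/2}^t\frac{C\,d\theta}{t\sqrt{t-\theta}}\le\frac{C}{\sqrt t}.
\]
By Proposition \ref{prop:U}(ii), the same bound holds with $u$ in place of $U$.
As $|u|\le1$, replacing $s\wedge\tau$ by $s$ then costs at most $2P(\tau\le t)$.
Together with \eqref{eq:tau}, this gives
\[
\left|E[u(s,X_s^x)]-E[u(t/2,X_{t/2}^x)]\right|\le\frac{C}{\sqrt t},\quad t/2\le s<t .
\]
As $s\uparrow t$, we have $m(s)\to0$ and $v(s)\to0$, and so $u(s,\cdot)\to f$ uniformly by the uniform continuity of $f$.
Hence $u(s,X_s^x)\to f(X_t^x)$ almost surely, and the bounded convergence theorem gives \eqref{eq:second}.
\end{proof}

\subsection{Hyperbolic spaces and sharpness of Theorem \ref{thm:main}}\label{sec:sharp}

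Let $d\ge2$, and let $\rho_t$ be the distance of the Brownian motion on the $d$-dimensional hyperbolic space from its starting point.
This process is positive for $t>0$ and satisfies
\[
\rho_t=B_t+\frac{d-1}{2}\int_0^t\coth\rho_s\,ds
\]
with a one-dimensional Brownian motion $B_t$ (see \cite[Example 3.3.3]{Hs02} and \cite[(1.1)]{Shi23}).
The derivative of $\coth y$ decays exponentially, so Assumption \ref{ass} holds with $l=0$, $y_0=1$, $\sigma=1$ and $b_1=b_\infty=\frac{d-1}{2}$.
Therefore Theorem \ref{thm:main} applies with $x=0$ for every $d\ge2$, whereas \cite[Section 4.4]{KS24} requires $d>8$.

A matching lower bound is given in \cite[Theorem 1.1]{Shi23} for $d=2$ and for odd $d$.
The following argument works in all dimensions, and shows that the order $t^{-1/2}$ in Theorem \ref{thm:main} cannot be improved.

\begin{prop}
For every $d\ge2$,
\[
\liminf_{t\to\infty}\sqrt t\left(P\left(\rho_t\ge\frac{d-1}{2}t\right)-P(Z\ge0)\right)>0 .
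\]
\end{prop}

\begin{proof}
Let $D_t:=\frac{d-1}{2}\int_0^t(\coth\rho_s-1)\,ds$.
This process is adapted and increasing, $D_1>0$, and $\rho_t-\frac{d-1}{2}t=B_t+D_t$.
For $t>1$ the increment $B_t-B_1$ is independent of $(B_1,D_1)$, and hence
\[
P(B_t+D_t\ge0)-\frac12\ge P(-D_1\le B_t<0)=E\left[\int_{-D_1}^0g(t-1,z-B_1)\,dz\right].
\]
Since $\sqrt t\,g(t-1,\xi)\to(2\pi)^{-1/2}$ for each $\xi$, Fatou's lemma shows that the lower limit in the statement is at least $E[D_1]/\sqrt{2\pi}>0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP09}
R.~F. Bass and E. Perkins,
A new technique for proving uniqueness for martingale problems,
Ast\'erisque {\bf 327} (2009), 47--53.

\bibitem{CGM26}
J.~A. Ca\~nizo, A. G\'arriz and D.~A. Mar\'{\i}n,
Sharp asymptotic behaviour of symmetric and non-symmetric solutions of the heat equation in the hyperbolic space,
arXiv:2604.13669 (2026).

\bibitem{Fr64}
A. Friedman,
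{\it Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{Hs02}
E.~P. Hsu,
{\it Stochastic Analysis on Manifolds},
Graduate Studies in Mathematics {\bf 38}, American Mathematical Society, 2002.

\bibitem{Kh12}
R. Khasminskii,
{\it Stochastic Stability of Differential Equations}, 2nd ed.,
Springer, 2012.

\bibitem{KKM17}
V. Konakov, A. Kozhina and S. Menozzi,
Stability of densities for perturbed diffusions and Markov chains,
ESAIM Probab. Stat. {\bf 21} (2017), 88--112; arXiv:1506.08758.

\bibitem{KS24}
S. Kusuoka and Y. Shiozawa,
Berry-Esseen bounds for large-time asymptotics of one-dimensional diffusion processes via Malliavin-Stein method,
arXiv:2411.08725 (2024).

\bibitem{MS67}
H.~P. McKean, Jr. and I.~M. Singer,
Curvature and the eigenvalues of the Laplacian,
J. Differential Geometry {\bf 1} (1967), 43--69.

\bibitem{Shi23}
Y. Shiozawa,
Berry-Esseen bound for the Brownian motions on hyperbolic spaces,
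arXiv:2309.04325 (2023).

\end{thebibliography}

\end{document}
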